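\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}

\title[Pair correlation of hyperbolic angles]{Pair correlation of hyperbolic angles: A second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Risager and S\"odergren found the pair correlation density for the angles in a lattice acting on hyperbolic $n$-space, together with a power saving rate of convergence. We give a short proof of their theorem, with a slightly better rate. The only non-elementary input is the classical count of lattice points in balls with one fixed center. In particular, the decay of matrix coefficients is not used. We also recover the behavior of the density at zero and at infinity.
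\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\G$ be a lattice of covolume $V$ in $G=\mathrm{SO}_0(n,1)$. Let $o$ be the origin of $\Hn$, write $|x|=d(o,x)$, and let $D_t$ be the closed ball of radius $t$ about $o$. As in \cite{RS}, we assume that $o$ has trivial stabilizer in $\G$. By a theorem of Lax and Phillips \cite{LP}, there is a number $s\in(\frac{n-1}2,n-1)$ such that the orbit $\Lambda=\G o$ satisfies
\begin{equation}\label{ball}
E(t):=\#(\Lambda\cap D_t)-\frac{\vol(D_t)}{V}=O(e^{st})\qquad(t\geq0).
\end{equation}
Seen from $o$, the points of $\Lambda$ have equidistributed directions \cite{Ni,RT,GN}.

The pair correlation of these directions was first computed for the modular group, by Boca, Pa\c{s}ol, Popa and Zaharescu \cite{BPPZ,BPZ}. Kelmer and Kontorovich \cite{KK} treated all lattices in dimension $2$, and Risager and S\"odergren \cite{RS} all lattices in every dimension. To state the result, put $\|g\|^2=2\cosh|go|$ and $N_\G(Q)=\{\gamma\in\G:\|\gamma\|\leq Q\}$. Let $v(\gamma,\gamma')$ be the angle at $o$ between $\gamma o$ and $\gamma'o$, where $o$ itself is given some fixed direction. Let $\omega_j$ be the volume of the unit sphere in $\R^j$, so that $\omega_1=2$, and put $k=((n-1)^2V/\omega_{n-1})^{1/(n-1)}$. For $\xi>0$, define
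\begin{align*}
N_{2,Q}(\xi)&=\Big\{(\gamma,\gamma')\in N_\G(Q)^2:\gamma\neq\gamma',\ v(\gamma,\gamma')<\frac{2k\xi}{Q^2}\Big\},\\
R_{2,Q}(\xi)&=\#N_{2,Q}(\xi)/\#N_\G(Q).
\end{align*}
For $l,\zeta>0$ we write $A=\cosh l$, $B=\sinh l$ and
\begin{align}
I(\zeta,l)&=\big\{y\in[-1,1]:B\sqrt{1-y^2}<\zeta\min(1,A+By)\big\},\nonumber\\
f_\zeta(l)&=\frac1{\zeta^n}\int_{I(\zeta,l)}\frac{(1-y^2)^{n-2}}{(y+\coth l)^{n-1}}\,dy,\qquad
F_\xi(l)=\frac{(n-1)\omega_{n-1}k}{\omega_n}f_{k\xi}(l),\label{deff}
\end{align}
and we set $f_\zeta(0)=F_\xi(0)=0$. These are the functions of \cite{RS}; see Remark~\ref{intervals}. The purpose of this paper is to give a simple proof of the following theorem, which is \cite[Thms.\ 1.1 and 6.1]{RS} with a larger range of $\nu$.

\begin{theorem}\label{main}
The limit $R_2(\xi)=\lim_{Q\to\infty}R_{2,Q}(\xi)$ exists and is continuously differentiable for $\xi>0$, with derivative
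\[
g_2(\xi)=\sum_{M\in\G}F_\xi(|Mo|).
\]
If $s$ is as in \eqref{ball}, then for every $\nu<\frac{(n-1)(n-1-s)}{n(n+1)}$ we have
\[
R_{2,Q}(\xi)=R_2(\xi)+O_{\xi,\nu}(Q^{-\nu}).
\]
\end{theorem}

\begin{remark}\label{rate}
Choose $s_0\in(\frac{n-1}2,n-1)$ such that the non-zero spectrum of the Laplacian on $\G\backslash\Hn$ lies above $s_0(n-1-s_0)$. By Theorem~\ref{LP} below, we may take $n-1-s=\frac2{n+1}(n-1-s_0)$. Thus every
\[
\nu<\frac{2(n-1)(n-1-s_0)}{n(n+1)^2}
\]
is admissible. This contains the range $\nu<\frac{(n-1)(n-1-s_0)}{(n+1)c_n+n-1}$ of \cite[Rem.\ 6.3]{RS}, in which $c_n>n(n+1)/2$.
\end{remark}

A change of variables in \eqref{deff} also gives the asymptotics of the density.

\begin{theorem}\label{asymptotics}
As $\xi\to\infty$, we have $g_2(\xi)=(n-1)\xi^{n-2}+O(\xi^{2s-n})$. As $\xi\to0$, the quotient $g_2(\xi)/\xi^{n-2}$ tends to a finite positive limit.
\end{theorem}

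\begin{remark}
With $s$ as in Remark~\ref{rate}, this implies \cite[Thms.\ 1.3 and 1.5]{RS}. It plays no part in the proof of Theorem~\ref{main}. We do not treat the variant for cones \cite[Thm.\ 1.6]{RS}.
\end{remark}

Like the proofs in \cite{BPPZ,KK,RS}, ours sorts the pairs by $M=\gamma^{-1}\gamma'$. In \cite{KK,RS} most of the work then goes into counting the elements of $\G$ in a region of $G$ depending on $M$. This involves perturbing Cartan coordinates from both sides, computing a volume case by case, and bounding matrix coefficients by Sobolev norms. We replace these steps by two observations.

First, the conditions on $\gamma$ say, up to a negligible error, that the point $\gamma^{-1}o$ lies between two explicit star-shaped sets in $\Hn$. The formula for $F_\xi$ can be read off from their radial functions. Second, \eqref{ball} already suffices for counting in such sets. Indeed, if $\Lambda$ is moved by a random isometry, then the variance of a smoothed count depends on $\Lambda$ only through the distances $|p|$, $p\in\Lambda$, whatever the shape of the set. These distances are what \eqref{ball} describes.

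Section~\ref{prereq} fixes the measures and states the theorem of Lax and Phillips. Section~\ref{stability} shows that star-shaped sets are stable under small motions, and Section~\ref{volumes} computes their volumes. Section~\ref{counts} contains the second moment argument, and Section~\ref{proofs} completes the proofs.

Some further ingredients are borrowed, although we prove them all. The treatment of large $M$ in Lemma~\ref{far} follows \cite{KK} and \cite[Lemmas 6.4, 6.5]{RS}. The second moment identity for a random lattice orbit is standard; see for example \cite[Sect.\ 2]{BB}. The passage from a mean square bound to an individual count is the method of Gorodnik and Nevo \cite{GN}. They obtain the mean square bound from representation theory, and deduce effective counts in sectors of the same nature as Proposition~\ref{star}. I have not seen such a count derived from \eqref{ball} alone. Finally, Marklof and Vinogradov \cite{MV} use the equidistribution of large spheres to prove convergence of all local statistics of the directions, without a rate.

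\subsection*{Notation}
We write $u_+=\max(u,0)$ and
\[
h=n-1,\qquad X=Q^2,\qquad \zeta=k\xi,\qquad \eta=\frac{h-s}{n+1},\qquad c=\frac{\omega_n}{2^hhV}.
\]
Note that $0<\eta<\frac12$. The parameter $X$ is always large. Implied constants depend only on $n$, $\G$, $s$ and the indicated subscripts.

\section{Prerequisites}\label{prereq}

\subsection{Measures}
We normalize Haar measure so that $g\mapsto go$ carries it to hyperbolic volume. It is invariant under inversion and under translation on either side, and $G/\G$ has measure $V$. In polar coordinates, hyperbolic volume is the product of $\omega_n(\sinh r)^h\,dr$ and the uniform probability measure on directions. The angle $\phi\in[0,\pi]$ between a uniform direction and a fixed one has distribution
\[
d\sigma=\frac{\omega_{n-1}}{\omega_n}(\sin\phi)^{n-2}\,d\phi.
\]
We have $\vol(D_r)/V=ce^{hr}+O(e^{(h-1)r})$ for $r\geq0$.

\subsection{Lattice points in balls}
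The following is the only result we quote. It is also used in \cite{RS}, to evaluate the denominator of $R_{2,Q}$.

\begin{theorem}[{Lax and Phillips \cite[Thm.\ 1]{LP}}]\label{LP}
Let $s_0$ be as in Remark~\ref{rate}. Then \eqref{ball} holds whenever $s\geq s_0$ and $s>\frac{n(n-1)}{n+1}$.
\end{theorem}

In particular $\#(\Lambda\cap D_t)\ll e^{ht}$, and
\begin{equation}\label{easy}
\#N_\G(Q)=cX^h+O(X^{h-\eta}),\qquad \sum_{p\in\Lambda,\ |p|>t}e^{-2h|p|}\ll e^{-ht}.
\end{equation}

\section{Stability of star-shaped sets}\label{stability}

Fix a point $o'$ with $|o'|=1$, and let $\phi(x)$ be the angle at $o$ between $x$ and $o'$. No constant below depends on $o'$. For a continuous function $\rho:[0,\pi]\to\R$, put
\[
S(\rho)=\big\{x\neq o:e^{|x|}\leq X\rho(\phi(x))\big\}.
\]
For $0<\delta\leq\frac14$, put
\[
U=\{g\in G:d(go,o)\leq\delta,\ d(go',o')\leq\delta\}.
\]
Then $U=U^{-1}$, and
\begin{equation}\label{volU}
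\vol(U)\gg\delta^{2n-1}.
\end{equation}
Indeed, given $go$, the point $go'$ is uniformly distributed on the unit sphere about $go$. If $go\in D_{\delta/2}$, this sphere passes within $\delta/2$ of $o'$, so a proportion $\gg\delta^{n-1}$ of it lies within $\delta$ of $o'$.

\begin{lemma}\label{stable}
There is a constant $\kappa>0$ with the following property. Let $\rho\leq2$ be $L$-Lipschitz, where $L\geq1$. If $x\in S(\rho)$, $|x|\geq1$, $g\in U$ and $d(y,gx)\leq\delta$, then $y\in S(\rho+\kappa L\delta)$.
\end{lemma}

\begin{proof}
The triangle $(go,go',gx)$ has angle $\phi(x)$ at its first vertex. Deform it into $(o,o',y)$ by moving each vertex along a geodesic of length at most $\delta$. The two sides at the first vertex keep length at least $\frac12$. Relative to parallel transport, the initial direction of a side of length $r$ turns at a rate of at most $\coth r$ times the speed of its initial point, plus $1/\sinh r$ times the speed of its endpoint. Hence $\phi(y)=\phi(x)+O(\delta)$. Since $|y|\leq|x|+2\delta$ and $0<\rho(\phi(x))\leq2$, we get
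\[
e^{|y|}\leq e^{2\delta}X\rho(\phi(x))\leq X\big(\rho(\phi(y))+O(L\delta)\big).\qedhere
\]
\end{proof}

\section{Volumes and the function $F_\xi$}\label{volumes}

For $\rho\leq3$, integration in polar coordinates gives
\begin{equation}\label{volS}
\frac{\vol(S(\rho))}{V}=cX^h\int_0^\pi\rho_+^h\,d\sigma+O(X^{h-1}).
\end{equation}
For $l>0$, the radial functions we need are formed from
\[
P=A-B\cos\phi,\qquad \mu=\min(1,1/P),\qquad \tau=\frac{B\sin\phi}{P}.
\]
We have $1/P\leq e^l\leq2A$. The derivatives of $1/P$ and $\tau$ with respect to $\phi$ are $-B\sin\phi/P^2$ and $B(A\cos\phi-B)/P^2$. Since $\sin^2\phi+(A\cos\phi-B)^2=P^2$, both are at most $B/P$ in absolute value. Therefore
\begin{equation}\label{lip}
\mu\text{ and }\tau\text{ are }2A^2\text{-Lipschitz.}
\end{equation}
The substitution $y=-\cos\phi$ turns \eqref{deff} into
\begin{equation}\label{fphi}
f_\zeta(l)=\frac{\omega_n}{\omega_{n-1}\zeta^n}\int_{\{\tau<\zeta\mu\}}\tau^h\,d\sigma.
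\end{equation}
For $\tau>0$, the integral of $h\tau^hz^{-n}$ over $\tau/\mu<z<\zeta$ equals $(\mu^h-(\tau/\zeta)^h)_+$. So \eqref{fphi} and Fubini's theorem give
\begin{equation}\label{Phi}
\Phi_\xi(l):=\int_0^\pi\big(\mu^h-(\tau/\zeta)^h\big)_+\,d\sigma
=\frac{h\omega_{n-1}}{\omega_n}\int_0^\zeta f_z(l)\,dz=\int_0^\xi F_u(l)\,du.
\end{equation}

\begin{lemma}\label{decay}
The function $f_\zeta(l)$ is continuous in $\zeta>0$. If $B\geq2\zeta^2$, then $f_\zeta(l)\ll\zeta^{n-2}B^{-2h}$.
\end{lemma}

\begin{proof}
The equation $\tau=\zeta\mu$ has finitely many solutions $\phi$, so continuity follows from \eqref{fphi} by dominated convergence.

On the domain of integration we have $B\sin\phi<\zeta\min(1,P)$. If $\phi\geq\pi/2$, then $P\geq B$, and so $\sin\phi<\zeta/B$ and $\tau<\zeta/B$. If $\phi\leq\pi/2$, then $B^2\sin^2\phi\leq\zeta^2P$ gives
\[
P=e^{-l}+B(1-\cos\phi)\leq e^{-l}+B\sin^2\phi\leq e^{-l}+P/2.
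\]
Thus $P\leq2e^{-l}\leq1/B$, and so $\sin\phi<\zeta/B^2$ and $\tau<\zeta$. Since $\sigma(\{\sin\phi<u\})\ll u^h$, each of the two ranges contributes $O(\zeta^{2h}B^{-2h})$ to the integral in \eqref{fphi}.
\end{proof}

\begin{remark}\label{intervals}
In \cite{RS} the set $I(\zeta,l)$ is given as a union of intervals. To compare, put $C=2\sinh(l/2)$. The function $B\sqrt{1-y^2}/\min(1,A+By)$ takes the values $0,B,C,B,0$ at $y=-1,-\frac BA,\frac{1-A}B,0,1$, and is strictly monotone in between. On these four pieces it can equal $\zeta$ only at $\lambda_-,\lambda_+,-\alpha,\alpha$ respectively, where
\[
\alpha=\sqrt{1-\zeta^2/B^2},\qquad \lambda_\pm=\frac{-\zeta^2A/B\pm\alpha}{\zeta^2+1}.
\]
Hence $I(\zeta,l)$ is $[-1,\lambda_-)\cup(\alpha,1]$ for $\zeta\leq C$, is $[-1,\lambda_-)\cup(\lambda_+,-\alpha)\cup(\alpha,1]$ for $C<\zeta\leq B$, and is $[-1,1]$ for $\zeta>B$. This is \cite[Eq.\ (4.3)]{RS}.
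\end{remark}

\section{From volumes to counts}\label{counts}

\subsection{The second moment}

\begin{lemma}\label{variance}
Let $\psi:\Hn\to[0,1]$ be $\delta^{-1}$-Lipschitz and vanish outside $D_R$, and put $\Psi(g)=\sum_{p\in\Lambda}\psi(gp)$. Then
\begin{equation}\label{var}
\int_{G/\G}\Big(\Psi(g)-\frac1V\int_{\Hn}\psi\Big)^2dg\ll\delta^{-1}e^{2sR}.
\end{equation}
\end{lemma}

\begin{proof}
The stabilizer of $o$ is transitive on spheres about $o$, so
\[
a(t)=\int_G\psi(go)\psi(gy)\,dg
\]
depends only on $t=|y|$. It is Lipschitz and vanishes for $t>2R$. By unfolding and Fubini's theorem,
\begin{gather*}
\int_{G/\G}\Psi=\int_{\Hn}\psi,\qquad
\int_{G/\G}\Psi^2=\int_G\psi(go)\Psi(g)\,dg=\sum_{p\in\Lambda}a(|p|),\\
\int_{\Hn}a(|y|)\,dy=\Big(\int_{\Hn}\psi\Big)^2.
\end{gather*}
Hence the left-hand side of \eqref{var} equals
\[
\sum_{p\in\Lambda}a(|p|)-\frac1V\int_{\Hn}a(|y|)\,dy=-\int_0^{2R}a'(t)E(t)\,dt.
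\]

Move $y$ along its ray by $\epsilon\leq1$. The integrand defining $a$ changes by at most $\epsilon/\delta$, and it changes only if $z=g^{-1}o$ is within $R+1$ of both $o$ and $y$. In the hyperboloid model, the midpoint $w$ of $o$ and $y$ satisfies $o+y=2\cosh(t/2)\,w$. So for such $z$,
\[
2\cosh(t/2)\cosh d(z,w)=\cosh d(z,o)+\cosh d(z,y)\ll e^R.
\]
These points $z$ therefore lie in a ball of volume $O(e^{h(R-t/2)})$, and $a'(t)\ll\delta^{-1}e^{h(R-t/2)}$. Now \eqref{ball} and $s>h/2$ give
\[
\int_0^{2R}|a'(t)E(t)|\,dt\ll\delta^{-1}e^{hR}\int_0^{2R}e^{(s-h/2)t}\,dt\ll\delta^{-1}e^{2sR}.\qedhere
\]
\end{proof}

\subsection{Counting in star-shaped sets}

\begin{proposition}\label{star}
If $\rho\leq2$ is $L$-Lipschitz, where $L\geq1$, then
\[
\#(\Lambda\cap S(\rho))=cX^h\int_0^\pi\rho_+^h\,d\sigma+O(LX^{h-\eta}).
\]
\end{proposition}

\begin{proof}
Let $\delta=X^{-\eta}$ and $\epsilon=\kappa L\delta$. The count and the main term are both $O(X^h)$, so we may assume that $\epsilon\leq1$. Define
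\[
S_j=D_{2+j}\cup S(\rho+j\epsilon)\qquad(j=-1,0,1).
\]
By Lemma~\ref{stable}, for $j=-1,0$ the open $\delta$-neighborhood of $US_j$ lies in $S_{j+1}$. Hence the $\delta^{-1}$-Lipschitz functions
\[
\psi_-(x)=\big(1-d(x,S_{-1})/\delta\big)_+,\qquad \psi_+(x)=\big(1-d(x,US_0)/\delta\big)_+
\]
equal $1$ on $S_{-1}$ and vanish outside $S_1$. As $U=U^{-1}$, they also satisfy $\psi_-(gx)\leq1_{S_0}(x)\leq\psi_+(gx)$ for all $g\in U$. Summing over $x\in\Lambda$, we get
\begin{equation}\label{sandwich}
\Psi_-(g)\leq\#(\Lambda\cap S_0)\leq\Psi_+(g)\qquad(g\in U).
\end{equation}

If $g,g\gamma\in U$, then $|\gamma o|\leq2\delta$, so $U$ injects into $G/\G$ for large $X$. By the Cauchy--Schwarz inequality, \eqref{volU} and Lemma~\ref{variance} with $e^R=3X$, the average of $\Psi_\pm$ over $U$ differs from $V^{-1}\int\psi_\pm$ by
\[
\ll\big(\delta^{-1}X^{2s}/\delta^{2n-1}\big)^{1/2}=\delta^{-n}X^s=X^{h-\eta}.
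\]
By \eqref{volS}, we have $V^{-1}\int\psi_\pm=cX^h\int\rho_+^h\,d\sigma+O(\epsilon X^h)$. Now average \eqref{sandwich} over $U$, and discard the $O(1)$ points of $\Lambda\cap D_2$.
\end{proof}

\subsection{Counting pairs with a given quotient}

For $M\in\G\setminus\{1\}$, let $\mathcal N_M$ be the number of $\gamma\in\G$ with $(\gamma,\gamma M)\in N_{2,Q}(\xi)$.

\begin{proposition}\label{fixedM}
Let $l=|Mo|$ and assume that $A^2\leq X^\eta$. Then
\[
\mathcal N_M=cX^h\Phi_\xi(l)+O_\xi(A^2X^{h-\eta}).
\]
\end{proposition}

\begin{proof}
Take $o'$ on the ray from $o$ through $Mo$. Put $x=\gamma^{-1}o$, and ignore the two cases $x=o$ and $x=Mo$. The isometry $\gamma^{-1}$ maps the triangle $(o,\gamma o,\gamma Mo)$ to $(x,o,Mo)$. So the sides of the latter at $x$ have lengths $r=|\gamma o|=|x|$ and $r'=|\gamma Mo|$, and they enclose the angle $v=v(\gamma,\gamma M)$. With $\phi=\phi(x)$, the standard formulas for a hyperbolic triangle read
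\begin{align*}
\cosh r'&=A\cosh r-B\sinh r\cos\phi=\tfrac12Pe^r+O(A),\\
\sinh r'\cos v&=A\sinh r-B\cosh r\cos\phi=\tfrac12Pe^r+O(A),\\
\sinh r'\sin v&=B\sin\phi.
\end{align*}
We are counting the $x\in\Lambda$ with $2\cosh r\leq X$, $2\cosh r'\leq X$ and $v<2\zeta/X$. The last condition is equivalent to $\cos v>\cot(2\zeta/X)\sin v$, and $\cot(2\zeta/X)=X/(2\zeta)+O(1)$. Since $1/P\leq2A$, the three conditions take the form
\[
\frac{\tau(\phi)}\zeta+O\Big(\frac{A^2}X\Big)<\frac{e^r}X\leq\mu(\phi)+O\Big(\frac{A^2}X\Big).
\]
Thus, for some $\epsilon\ll A^2/X$, the set they define lies between the two sets
\[
S(\mu\pm\epsilon)\setminus S\big(\min(\mu\pm\epsilon,\ \tau/\zeta\mp\epsilon)\big).
\]
By \eqref{lip}, Proposition~\ref{star} applies to all four radial functions, with $L\ll_\xi A^2$. Removing $\epsilon$ from the resulting integrals changes them by $O(\epsilon)$. Finally, $\mu^h-\min(\mu,\tau/\zeta)^h$ is the integrand defining $\Phi_\xi(l)$.
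\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
It remains to bound the contribution of large $M$.

\begin{lemma}\label{far}
For $\max(1,\zeta^2)\leq Y\leq X$, we have
\[
\sum_{\cosh|Mo|>Y}\mathcal N_M\ll_\xi(X/Y)^h\log X.
\]
\end{lemma}

\begin{proof}
Let $p=\gamma o$ and $q=\gamma Mo$ come from a pair counted on the left, and let $v$ be the angle between them. By symmetry we may assume that $|p|\leq|q|$. By the law of cosines,
\begin{align*}
Y<\cosh d(p,q)&=\cosh(|q|-|p|)+(1-\cos v)\sinh|p|\sinh|q|\\
&\leq e^{|q|-|p|}+\zeta^2/2.
\end{align*}
Hence $e^{|p|}\leq2X/Y$, which leaves $O((X/Y)^h)$ choices for $p$. The point $q$ lies within $v\sinh|q|\leq\zeta$ of the segment of length $\log X$ that starts at $o$ in the direction of $p$. This neighborhood is covered by $O(\log X)$ balls of radius $\zeta+1$. Each of them contains at most $\#(\Lambda\cap D_{2\zeta+2})$ points of $\Lambda$.
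\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $R_2(\xi)=\sum_{M\neq1}\Phi_\xi(|Mo|)$. By Lemma~\ref{decay} and \eqref{easy}, the series $\sum_MF_\xi(|Mo|)$ has continuous terms and converges uniformly for bounded $\xi>0$. By \eqref{Phi}, the function $R_2$ is therefore continuously differentiable, with this series as its derivative. The same bounds show that, for large $Y$, the terms with $\cosh|Mo|>Y$ contribute $O_\xi(Y^{-h})$ to $R_2(\xi)$.

Take $Y=X^{\eta/(2n)}$. We apply Proposition~\ref{fixedM} to the $O(Y^h)$ elements $M\neq1$ with $\cosh|Mo|\leq Y$, and Lemma~\ref{far} to the others. This gives
\[
\frac{\#N_{2,Q}(\xi)}{cX^h}=R_2(\xi)+O_\xi\big(Y^{h+2}X^{-\eta}+Y^{-h}\log X\big)
=R_2(\xi)+O_\xi\big(Q^{-h\eta/n}\log Q\big).
\]
By \eqref{easy}, we may replace $cX^h$ by $\#N_\G(Q)$. Since $h\eta/n=\frac{(n-1)(n-1-s)}{n(n+1)}$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{asymptotics}}
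In \eqref{deff}, substitute $A+By=e^u$ and write $z=2(\cosh l-\cosh u)$. Then $B^2(1-y^2)=e^uz$, and $I(\zeta,l)$ becomes the set where $0\leq z<\zeta^2e^{-|u|}$. We obtain
\begin{equation}\label{fu}
f_\zeta(l)=\frac2{\zeta^n}\int_0^\infty w_u(l)\,du,\qquad
w_u(l)=\begin{cases}(z/B)^{n-2}&\text{if }0<z<\zeta^2e^{-u},\\0&\text{otherwise.}\end{cases}
\end{equation}
For fixed $u$ we have $dz=2B\,dl$, so $\int_0^\infty w_u(l)B^h\,dl=\zeta^{2h}e^{-hu}/(2h)$. Hence $\int_{\Hn}f_\zeta(|x|)\,dx=\omega_n\zeta^{n-2}/h^2$. By the definition of $k$, this means that
\[
\frac1V\int_{\Hn}F_\xi(|x|)\,dx=(n-1)\xi^{n-2}.
\]

For the first claim it therefore suffices to show that $\int f_\zeta\,dE\ll\zeta^{2s-n}$ when $\zeta\geq1$. Define $l_0$ by $\sinh l_0=2\zeta^2$. By Lemma~\ref{decay} and \eqref{easy}, the range $l>l_0$ contributes $O(\zeta^{-n})$. The function $w_u$ vanishes outside an interval on which $e^u<e^l\leq2e^u+\zeta^2e^{-u}$. On this interval $z/B$ is less than $2$ and increases with $l$, its derivative being $2(A\cosh u-1)/B^2$. So partial summation and \eqref{ball} show that the range $l\leq l_0$ contributes
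\[
\ll\zeta^{-n}\int_0^{l_0}\big(e^u+\zeta^2e^{-u}\big)^s\,du\ll\zeta^{2s-n}.
\]

For the second claim, fix $l>0$ and let $\zeta\to0$. The range of integration in \eqref{fu} is then $0<l-u<(1+o(1))\zeta^2/(2e^lB)$, and there $z/B\sim2(l-u)$. Hence $f_\zeta(l)/\zeta^{n-2}\to h^{-1}(e^lB)^{-h}$. By Lemma~\ref{decay} and dominated convergence, we may sum this limit over $M\neq1$.\qed

\end{document}
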